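\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\rm Rot}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Regularity of potentials with a prescribed rotation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko and Wolf proved that each compact convex subset of $\bR^m$ is the generalized rotation set of a continuous potential on a full shift. We determine how regular the potential can be taken. Over any transitive subshift of finite type with positive entropy, all compact convex subsets of $\bR^m$ are rotation sets of H\"older continuous potentials if $m\le 3$. For $m\ge4$ this fails, and the convex hull of the moment curve is a counterexample. In these dimensions we find the exact threshold. For non-increasing $\rho$ with $n^{-1/2}\le\rho(n)\le1$, potentials with variations $O(2^{-n\rho(n)})$ realize all compact convex sets if and only if $\rho(2)+\rho(2^2)+\rho(2^{2^2})+\cdots$ converges.
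\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f:X\to X$ be a continuous map of a compact metric space and let $\cM$ be its set of invariant Borel probability measures. A continuous potential $\Phi=(\phi_1,\dots,\phi_m):X\to\bR^m$ assigns to $\mu\in\cM$ the rotation vector $\rv(\mu)=\int\Phi\,d\mu$. The compact convex set
\[
\R(\Phi)=\{\rv(\mu):\mu\in\cM\}
\]
is the {\it generalized rotation set} of $\Phi$, see \cite{Je}. It describes the possible long-term averages of $m$ simultaneous measurements, and its support function gives the maximal ergodic average of every linear combination of the $\phi_i$.

Which sets arise depends on the regularity of $\Phi$. Over a subshift of finite type, locally constant potentials give polytopes (Ziemian \cite{Z}). At the other end, Kucherenko and Wolf \cite{KW} realized every compact convex set by a continuous potential on a full shift. Pavez-Molina \cite{PM} extended this to all non-uniquely ergodic systems with dense periodic measures. Recently Hou, Lin and Tian \cite{HLT} showed that on subshifts of finite type one may prescribe the entropy function on the set as well. All three theorems are about continuous potentials, and it is pointed out in \cite{KW} that the potential constructed there is not H\"older continuous.

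The thermodynamic formalism and ergodic optimization, on the other hand, mostly require H\"older continuity or summable variations, and the known results suggest that regular potentials have special rotation sets. In the example analyzed by Bousch \cite{B1}, all the curvature of the boundary sits at a dense set of corners. Bochi \cite[Section 2]{Boc} suggests that this is typical and asks which shapes occur in a given regularity class; see also the questions at the end of \cite{PM}. Moreover, maximizing measures of Lipschitz potentials are periodic, both generically (Contreras \cite{Co}) and prevalently (Hao, Koval and Li \cite{HKL}). To our knowledge it has not been decided whether a round disk is the rotation set of a H\"older continuous potential on a shift space.

\subsection{Statement of the Results}
From now on $f:X\to X$ is a one-sided transitive subshift of finite type with positive entropy, for instance the full shift on two symbols. We write $\var_n\Phi$ for the largest oscillation of $\Phi$ on a cylinder of length $n$. Thus $\Phi$ is H\"older continuous when $\var_n\Phi=O(\theta^n)$ for some $\theta<1$. Convex sets are always assumed to be non-empty.

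Our first result shows that the dimension decides whether the realization theorem of \cite{KW} holds in the H\"older class (see Theorems \ref{thm1} and \ref{thm3}).

\begin{thmA}
Every compact convex subset of $\bR^m$ is the rotation set of a H\"older continuous potential on $X$ if and only if $m\le3$. For $m\le 3$ the H\"older exponent can be chosen to depend only on $X$.
\end{thmA}

In particular there are H\"older continuous $\phi_1,\phi_2$ whose rotation set is the unit disk. No measure maximizes $\phi_1\cos\vartheta+\phi_2\sin\vartheta$ for two different angles $\vartheta$, so only countably many members of this family have a periodic maximizing measure.

For $m\ge4$ the counterexample is
\[
K_4=\conv\{(t,t^2,t^3,t^4):0\le t\le1\}\subset\bR^4\subset\bR^m .
\]
Our second result gives the exact regularity that is available in these dimensions (see Theorems \ref{thm2} and \ref{thm3}). Put $T_0=1$ and $T_{i+1}=2^{T_i}$.

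\begin{thmB}
Let $m\ge4$ and let $\rho:\bN\to(0,1]$ be non-increasing with $\rho(n)\ge n^{-1/2}$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Every compact convex subset of $\bR^m$ is the rotation set of a potential $\Phi$ on $X$ with $\var_n\Phi=O(2^{-n\rho(n)})$.
\item[(ii)] $K_4$ is the rotation set of such a potential.
\item[(iii)] $\sum_{i}\rho(T_i)<\infty$.
\end{enumerate}
\end{thmB}

For example, let $\log^*n$ be the least $i$ with $T_i\ge n$. Then variations of order $2^{-n/(\log^*n)^p}$ suffice for all compact convex sets precisely when $p>1$. In particular, in every dimension the potential can be taken to have summable variations. We do not determine the best H\"older exponent in Theorem A, but we show that for $m=2,3$ it cannot be arbitrarily large.

To realize a set $K$ we attach to each extreme point $a$ a sequence $x(a)\in X$ along which the potential has average $a$. The sequence stores $a$ in two ways. It carries labels, which can be read anywhere but only slowly, and it carries digits, which are written at full speed but only after sparse markers. An arbitrary orbit may combine markers taken from different sequences $x(a)$, and the labels must keep its average inside $K$. For $m\le3$ the boundary of $K$ is planar, and a separator theorem shows that very short labels are enough. In contrast, any two points of the moment curve lie on a common supporting hyperplane. We show that this forces a positive proportion of windows to reveal $a$ accurately at some length between $n$ and $2^{n+1}$, for every large $n$. Each such range of lengths costs a definite amount of entropy, and this leads to the series in (iii).

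The paper is arranged as follows. Section 2 collects background material. In Section 3 we prove a general realization criterion. Section 4 applies it in dimension at most three. Section 5 contains the proof of Theorem B, which includes the negative part of Theorem A.

\section{Preliminaries}
Logarithms are to base $2$. The letter $C$ denotes a constant whose value may change from line to line.

\subsection{Subshifts of finite type}
The space $X$ consists of the sequences $x=(x_0,x_1,\dots)$ in $d$ symbols allowed by an irreducible transition matrix, and $f$ is the shift. We call two sequences {\it $n$-close} if their first $n$ symbols agree, and we write $S_k\phi=\sum_{i<k}\phi\circ f^i$.

\begin{lemma}\label{lemblocks}
There are $q\in\bN$ and $16$ distinct words of length $q$, called blocks, such that every infinite concatenation of blocks belongs to $X$. If $x,x'$ are such concatenations and $f^tx$, $f^{t'}x'$ are $2q$-close, then $t\equiv t'\pmod q$.
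\end{lemma}
\begin{proof}
Since the entropy is positive, some symbol $e$ has two successors. Hence there are two different allowed words $U,V$ which begin with $e$, contain no other $e$, and may be followed by $e$. Take the words $UUUVZ_1Z_2Z_3Z_4V$ with $Z_i\in\{UV,VU\}$. In a concatenation of these, the word $UUUe$ occurs exactly at the beginnings of blocks.
\end{proof}

The integer $q$ is fixed from now on. We also need the Ma\~n\'e lemma (see \cite{B2,CLT}) with explicit bounds, so we recall its proof.

\begin{lemma}\label{lemmane}
Let $\phi:X\to\bR$ have summable variations and suppose $\int\phi\,d\mu\ge0$ for all $\mu\in\cM$. Then there is $u:X\to\bR$ with $\phi\ge u\circ f-u$,
\[
\|u\|_\infty\le d\|\phi\|_\infty+\sum_{k\ge1}\var_k\phi\quad\text{and}\quad\var_nu\le\sum_{k>n}\var_k\phi\quad(n\ge1).
\]
\end{lemma}
\begin{proof}
Put $u(x)=\inf\{S_k\phi(y):k\ge0,\ f^ky=x\}\le0$. The first $k$ symbols of $y$ can be closed up to a periodic orbit by adding at most $d$ symbols. The sum of $\phi$ over that orbit is non-negative, which gives the bound on $\|u\|_\infty$. Clearly $u\circ f\le u+\phi$. Finally, $n$-close points can be preceded by the same words, which gives the bound on $\var_nu$.
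\end{proof}

\subsection{Convex sets}
Let $B$ be the closed Euclidean unit ball. For a compact convex set $K$ we write $h_K(v)=\max_{w\in K}v\cdot w$, and for unit vectors $v$ we put
\[
\ell_v(w)=h_K(v)-v\cdot w .
\]
These affine functions are $1$-Lipschitz and non-negative on $K$. We have $\dist(w,K)\le r$ if and only if $\ell_v(w)\ge-r$ for all $v$. The set $K$ is the convex hull of its set $\ext K$ of extreme points.

Rotation sets commute with affine maps, and a single point is realized by a constant potential. Passing to the affine hull and using John's theorem, we may therefore assume in realization problems that $K$ is {\it normalized}, that is, $\frac1mB\subset K\subset B$.

We use three standard facts in $\bR^3$. Let $Q$ be a convex body of width $W$ in the direction of a unit vector $v$. First, its centroid $o$ satisfies $h_Q(v)-v\cdot o\ge W/4$. Second, every section of $Q$ orthogonal to $v$ has area at most $3\vol Q/W$. Third, the edge graph of a polytope is planar, and the vertices lying in a half-space induce a connected subgraph.

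\subsection{String graphs}
A {\it string graph} is the intersection graph of finitely many curves in the plane. A {\it separator} of a graph with $n$ vertices is a set of vertices whose complement splits into two parts, each of size at most $2n/3$, with no edge between them. Matou\v sek \cite[Theorem 1]{Ma} proved that every string graph with $e\ge2$ edges has a separator of size at most $C\sqrt e\log e$, where $C$ is an absolute constant.

\section{A realization criterion}
A {\it sequence of scales} is a strictly increasing sequence $(n_j)_{j\ge0}$ of powers of two with $n_{j+3}\le2^{n_j/8}$. We put
\[
\epsilon_j=2^{-n_j}\qquad\text{and}\qquad L_j=n_{j+1}^2 .
\]
Then $\epsilon_{j+1}\le\epsilon_j^2$, the number $L_j$ divides $L_{j+1}/2$, and $L_{j+2}\le\epsilon_j^{-1/4}$.

A {\it labeling} of a set $A$ consists of maps $s_j:A\to\{0,1\}^{\beta_j}$, $j\ge1$, where $\beta_j\ge\log L_{j+2}$, together with powers of two $\kappa_j$ such that $\sum_j\kappa_j\le1$. The label $s_j$ will be written on a set of positions of density $\kappa_j$, and it will be readable in every window of length
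\[
W_j=8q\beta_j/\kappa_j .
\]
Similar density budgets occur in priority encoding \cite{ABELS}. For $j\ge2$ we put $P_j=qL_j$ and call $t\ge0$ a {\it $j$-marker} if $t\equiv P_j/2\pmod{P_j}$. We also put $c=1/(2mq)$.

\begin{lemma}\label{lemcode}
Suppose $n_0\ge16m$. Let $A$ be a labeled set and let $y_j:A\to[-1,1]^m$, $j\ge2$, be arbitrary maps. Then there are points $x(a)\in X$, $a\in A$, such that the following holds whenever $f^tx(a)$ and $f^{t'}x(a')$ are $n$-close.
\begin{enumerate}
\item[(i)] If $n\ge W_j$, then $s_j(a)=s_j(a')$ and $t\equiv t'\pmod{P_{j+2}}$.
\item[(ii)] If $t$ and $t'$ are $j$-markers, then $|y_j(a)-y_j(a')|\le C(2^{-cn}+\epsilon_{j+1})$, where $C$ depends only on $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a sequence, indexed by $p\ge0$, in the twelve letters $\{0,1\}\times\{0,1,\#\}\times\{0,1\}$. We call its three components tracks. Entries which are not specified below are $0$.

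The first track is the period doubling sequence: at $p$ it carries the parity of the $2$-adic valuation of $p+1$. If the words of length $2^{k+1}$ starting at $p$ and $p'$ agree on this track, then $p\equiv p'\pmod{2^k}$. Indeed, if $p-p'$ had valuation $e<k$, we could find $1\le i\le2^{k+1}$ such that $p+i$ has valuation $e+1$, and then $p'+i$ would have valuation $e$.

For the second track choose pairwise disjoint residue classes, the $j$-th one modulo $1/\kappa_j$. They exist by the converse of Kraft's inequality: take a binary prefix code with word lengths $\log(1/\kappa_j)$ and read its words as the lowest binary digits of $p$. Divide the $j$-th class into consecutive groups of $2\beta_j+1$ positions. In each group write $\#$, then $s_j(a)$, and then, in $\beta_j$ binary digits, the position of this $\#$ modulo $L_{j+2}$. Suppose that the words of length $(4\beta_j+2)/\kappa_j$ starting at $p$ and $p'$ in the sequences for $a$ and $a'$ agree. By the first track the positions of the $j$-th class are aligned in the two words, and the words contain a complete group. Hence
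\begin{equation}\label{eqread}
s_j(a)=s_j(a')\quad\text{and}\quad p\equiv p'\pmod{L_{j+2}}.
\end{equation}

On the third track, a {\it $j$-interval} ($j\ge2$) is an interval of $2mn_{j+1}$ positions starting at some $p\equiv L_j/2\pmod{L_j}$. A position in a $j$-interval is {\it free} in it if it lies in no $i$-interval with $i<j$. The starting point of a $j$-interval is divisible by $L_i$ for all $i<j$. So all $j$-intervals have the same pattern of free positions, and their first $k$ positions meet at most $2k/L_i$ of the $i$-intervals. Since $\sum_i4mn_{i+1}/L_i\le1/2$, at least half of these $k$ positions are free. In the free positions of each $j$-interval we write, interlaced, the binary digits of the $m$ coordinates of $y_j(a)$, after rescaling $[-1,1]$ to $[0,1]$. The first $k$ positions then determine $\lfloor k/2m\rfloor$ digits of each coordinate.

Finally, $x(a)$ is obtained by replacing the twelve letters with twelve of the blocks from Lemma \ref{lemblocks}. Statement (ii) follows from the last paragraph with $k=\min\{\lfloor n/q\rfloor,2mn_{j+1}\}$. In (i) we have $n\ge2q$, so $t\equiv t'\pmod q$. The words of $\lfloor n/q\rfloor-1\ge(4\beta_j+2)/\kappa_j$ letters starting at $p=\lceil t/q\rceil$ and $p'=\lceil t'/q\rceil$ therefore agree, and \eqref{eqread} gives the claim.
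\end{proof}

The next proposition reduces the realization of $K$ to a geometric question. Its essential hypothesis is (3).

\begin{proposition}\label{propcrit}
Let $K\subset\bR^m$ be normalized and let $(n_j)$ be a sequence of scales with $n_0$ sufficiently large in terms of $m$ and $q$. Suppose $A=\ext K$ has a labeling and maps $R_j:A\to\bR^m$, $j\ge1$, such that:
\begin{enumerate}
\item $\sum_jR_j(a)=a$ for all $a\in A$, and $|R_j|\le16\epsilon_{j-2}$ for $j\ge2$;
\item $R_j(a)$ is determined by $s_1(a),\dots,s_{j+1}(a)$;
\item if $j\ge1$ and the points $a_1,a_2,\ldots\in A$ all have the same labels $s_1,\dots,s_{j-1}$, then $\dist\big(\sum_kR_k(a_k),K\big)\le16\epsilon_j$.
\end{enumerate}
Let $j(n)$ be the least $j$ with $W_j>n$ and put $\omega_n=2^{-cn}+\epsilon_{j(n)}^{1/2}$. Then there is a potential $\Phi:X\to\bR^m$ with $\R(\Phi)=K$ and $\var_{n+1}\Phi=O(\omega_n)$.
\end{proposition}
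\begin{proof}
We define the potential on a closed invariant set, bound its averages there by regular subactions, and extend it to $X$ with a penalty that depends on the distance to this set. Potentials built from the distance to a family of subshifts are also used in \cite{KQ}. Note that $\omega_n$ is non-increasing and tends to zero.

{\it Step 1: the potential and its subactions.} For $j\ge2$ we have
\begin{equation}\label{eqsize}
P_j\sup|R_j|\le16q\,\epsilon_{j-2}^{3/4}.
\end{equation}
We take $n_0\ge16m$ so large that the right-hand sides have sum at most $1/(4m)$, and we apply Lemma \ref{lemcode} with $y_j=P_jR_j$. Put $P_1=1$ and call every $t$ a $1$-marker. Define
\[
\Psi(a,t)=\sum_{j:\ t\text{ is a $j$-marker}}P_jR_j(a).
\]
By (1) and \eqref{eqsize}, the time averages of $\Psi(a,\cdot)$ converge to $a$.

Let $D(a,a')=16\epsilon_j$, where $j$ is the least index with $s_j(a)\ne s_j(a')$, and let $D(a,a')=0$ if there is no such index. This is a pseudometric on $A$. Fix a unit vector $v$ and put
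\[
g_j(a)=\sup_{a'\in A}\big(v\cdot R_j(a')-D(a,a')\big).
\]
Then $v\cdot R_j\le g_j$, $|g_j|\le\sup|R_j|$ and $|g_j(a)-g_j(a')|\le D(a,a')$. By (3), for any $a,a_1,a_2,\ldots\in A$,
\[
\sum_kv\cdot R_k(a_k)\le h_K(v)+\max_kD(a,a_k)\le h_K(v)+\sum_kD(a,a_k).
\]
Therefore $\sum_kg_k(a)\le h_K(v)$. Let $e_j(t)\in\{0,\dots,P_j-1\}$ be the waiting time from $t$ to the next $j$-marker, and define
\[
u_v(a,t)=\sum_{j\ge2}e_j(t)g_j(a).
\]
Then $|u_v|\le1/(4m)$. The difference $e_j(t)-e_j(t+1)$ equals $1-P_j$ at $j$-markers and $1$ elsewhere. Since $v\cdot R_j\le g_j$, we obtain
\begin{equation}\label{eqsub}
v\cdot\Psi(a,t)+u_v(a,t)-u_v(a,t+1)\le\sum_jg_j(a)\le h_K(v).
\end{equation}

{\it Step 2: regularity.} We claim that there is $C_1$, independent of $v$, such that
\begin{equation}\label{eqreg}
|\Psi(a,t)-\Psi(a',t')|+|u_v(a,t)-u_v(a',t')|\le C_1\omega_n
\end{equation}
whenever $f^tx(a)$ and $f^{t'}x(a')$ are $n$-close. Both functions are bounded, so we may assume $j=j(n)\ge3$. By Lemma \ref{lemcode}(i), the points $a,a'$ have the same labels $s_1,\dots,s_{j-1}$, and $t\equiv t'\pmod{P_{j+1}}$. Thus $e_k(t)=e_k(t')$ for $k\le j+1$.

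By \eqref{eqsize}, the terms of index $k\ge j+2$ in $\Psi$ and $u_v$ have total size $O(\epsilon_j^{3/4})$. In $u_v$, the terms with $k\le j+1$ contribute at most $16\epsilon_j\sum_{k\le j+1}P_k=O(\epsilon_j^{3/4})$ to the difference. In $\Psi$, the terms with $k\le j-2$ agree by (2). Those with $k=j-1,j,j+1$ differ by $O(2^{-cn}+\epsilon_j)$, by Lemma \ref{lemcode}(ii). This proves \eqref{eqreg}.

Let $Y$ be the closure of $\{f^tx(a):a\in A,\ t\ge0\}$, so that $f(Y)\subset Y$. By \eqref{eqreg}, $\Psi$ and $u_v$ define continuous functions on $Y$ whose $n$-th variations are at most $C_1\omega_n$. By \eqref{eqsub}, $v\cdot\Psi+u_v-u_v\circ f\le h_K(v)$ on $Y$.

{\it Step 3: extension.} For $x\in X\setminus Y$ let $N(x)$ be the largest $n$ such that $x$ is $n$-close to a point of $Y$. Let $\pi(x)$ be such a point, chosen as a function of the common initial word. On $Y$ put $N=\infty$ and $\pi={\rm id}$. With $\omega_{-1}=\omega_0$ and $\omega_\infty=0$, define
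\[
\chi(x)=\min\{1,2mC_1\omega_{N(x)-1}\},\qquad\Phi(x)=(1-\chi(x))\Psi(\pi x).
\]
Suppose $x,x'$ are $(n+1)$-close. Then either $N(x)=N(x')\le n$ and $\pi x=\pi x'$, or else $N(x),N(x')>n$ and $\pi x,\pi x'$ are $(n+1)$-close. Hence $\var_{n+1}\Phi=O(\omega_n)$, and $u_v\circ\pi$ is continuous. We claim that
\begin{equation}\label{eqglobal}
v\cdot\Phi(x)+u_v(\pi x)-u_v(\pi fx)\le h_K(v)\qquad\text{for all }x\in X.
\end{equation}
If $\chi(x)=1$ or $v\cdot\Psi(\pi x)\le1/(2m)$, then $v\cdot\Phi(x)\le1/(2m)$, and the left-hand side is at most $1/m\le h_K(v)$. Otherwise
\[
v\cdot\Phi(x)\le v\cdot\Psi(\pi x)-C_1\omega_{N(x)-1}.
\]
The points $\pi fx$ and $f\pi x$ of $Y$ are $(N(x)-1)$-close, so their values under $u_v$ differ by at most $C_1\omega_{N(x)-1}$. Thus \eqref{eqglobal} follows from the inequality on $Y$ at the point $\pi x$.

Integrating \eqref{eqglobal} gives $\R(\Phi)\subset K$. Since $\Phi=\Psi$ on $Y$, every accumulation point of the empirical measures of $x(a)$ has rotation vector $a$. Hence $K=\conv A\subset\R(\Phi)$.
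\end{proof}

\section{H\"older potentials in dimension at most three}
To get a H\"older potential from Proposition \ref{propcrit} we need labels that are much shorter than a description of $a$ to the corresponding accuracy. We obtain them by splitting the extreme points into few families of well separated clusters. We say that a finite set is in {\it convex position} if all its points are vertices of its convex hull.

Let $Q\subset\bR^3$ be a convex body with centroid $o$, and let $0<\eta<1$. The {\it $\eta$-caps} of $Q$ are the sets
\[
D_v=\{w\in Q:h_Q(v)-v\cdot w\le\eta\,(h_Q(v)-v\cdot o)\},\qquad|v|=1 .
\]
The following lemma is where dimension three is needed.

\begin{lemma}\label{lemsep}
Let $F\subset Q$ be a set of $n\ge2$ points in convex position, and suppose that each $\eta$-cap contains at most $\lambda n$ of them. Then there are disjoint sets $F',F''\subset F$, each of size at most $2n/3$, such that no $\eta$-cap meets both and
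\[
|F\setminus(F'\cup F'')|\le C\sqrt\lambda\,n\log n ,
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Join two points of $F$ if they lie in a common $\eta$-cap. The condition $w\in D_v$ reads $(1-\eta)h_Q(v)\le v\cdot(w-\eta o)$. For fixed $w$ it defines a convex cone of vectors $v$, and this cone contains no line because $h_Q(v)+h_Q(-v)>0$ for $v\neq0$. So its trace $\Sigma(w)$ on the sphere $S^2$ is geodesically convex. For each edge $ww'$ choose a point of $\Sigma(w)\cap\Sigma(w')$. For each non-isolated $w$ draw a piecewise geodesic curve in $\Sigma(w)$ through the points chosen for its edges. Two curves meet exactly when the vertices are adjacent, and the curves do not fill $S^2$. Hence our graph is a string graph.

We bound its number $e$ of edges by the sampling method of Clarkson and Shor \cite{CS}. If $e\ge1$, then $k=\lambda n\ge2$. Let $S$ contain each point of $F$ independently with probability $p=1/(2k)$. Fix an edge $ww'$ and a cap containing $w,w'$. With probability at least $p^2(1-p)^k\ge p^2/2$ the cap meets $S$ exactly in $\{w,w'\}$. In that event $ww'$ is an edge of the polytope $\conv S$, which has at most $3|S|$ edges. Taking expectations gives $ep^2/2\le3pn$, that is, $e\le12\lambda n^2$. The lemma now follows from Matou\v sek's theorem if $e\ge2$, and it is trivial if $e\le1$.
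\end{proof}

In the next two statements $K\subset B\subset\bR^3$ is compact and convex, possibly with empty interior. We fix $0<\delta\le\epsilon\le\tau\le1/2$ and assume that $\Lambda=\log(1/\delta)$ exceeds a sufficiently large absolute constant. The recursion below, which discards points in order to reach a hierarchically separated subset, is in the spirit of the metric Ramsey theorems of \cite{BLMN}.

\begin{lemma}\label{lemclusters}
Let $E\subset\ext K$ be $\delta$-separated and put $M_0=\tau^{-3}2^{\Lambda^{2/3}}$. There are at most $\tau^{-3}\epsilon^{-3}2^{2\Lambda^{2/3}}$ disjoint subsets of $E$, called clusters, which together contain at least $|E|/(2M_0)$ points and have the following property. If $a$ lies in a cluster $G$ and $a'$ lies in a different cluster, then for all unit vectors $v$,
\begin{align}
\osc_G\ell_v&\le\tau\ell_v(a)+\epsilon,\label{eqsmall}\\
\osc_G\ell_v&\le\tau\big(\ell_v(a)+\ell_v(a')+\delta\big).\label{eqapart}
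\end{align}
Inequality \eqref{eqsmall} holds even if there is only one cluster.
\end{lemma}
\begin{proof}
Let $n=|E|\le(3/\delta)^3\le2^{4\Lambda}$ and $N_0=2M_0(3/\epsilon)^3$. If $n\le N_0$ we take all singletons. Otherwise put
\[
k=n/N_0>1,\qquad\lambda=\Lambda^{-5},\qquad\eta=2^{-\sqrt\Lambda},
\]
and for non-empty $F\subset E$ let $Q_F=\conv F+\delta B$. We grow a tree of subsets of $E$ with root $E$. A node $F$ with $|F|\le k$ is a leaf. Any other node is treated in one of two ways.
\begin{enumerate}
\item[(a)] If some $\eta$-cap $D_v$ of $Q_F$ contains more than $\lambda|F|$ points of $F$, then $F$ gets the single child $F\cap D_v$.
\item[(b)] Otherwise $F$ gets the two children given by Lemma \ref{lemsep} for $Q=Q_F$. At most $C\sqrt\lambda\,|F|\log|F|\le|F|/\Lambda$ points are lost, so both children have size between $|F|/4$ and $2|F|/3$.
\end{enumerate}

In case (a), let $W$ be the width of $Q_F$ in direction $v$. The points of $F$ lie at depth at least $\delta$ in $Q_F$, so $\delta\le\eta W$. Hence $Q_{F\cap D_v}$ lies in the intersection of $Q_F$ with a slab of width $2\eta W$ orthogonal to $v$, and $\vol Q_{F\cap D_v}\le6\eta\vol Q_F$. All these volumes lie between those of $\delta B$ and $2B$. Consequently a branch has at most $4\sqrt\Lambda$ steps of type (a). It also has at most $7\Lambda$ steps of type (b).

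Give a node $F$ that is reached after $i$ steps of type (a) and $i'$ steps of type (b) the weight $|F|\lambda^{-i}(1-1/\Lambda)^{-i'}$. The children of a node weigh at least as much as the node. So the leaves contain at least $n\lambda^{4\sqrt\Lambda}(1-1/\Lambda)^{7\Lambda}$ points. Each leaf has more than $\lambda k$ points, so there are at most $N_0/\lambda\le\tau^{-3}\epsilon^{-3}2^{2\Lambda^{2/3}}$ leaves.

Let $a$ and $a'$ lie in different leaves $F_1$ and $F_2$, and let $F$ be the last common ancestor of these leaves. It was split by (b). Hence for each $v$ one of the points $a,a'$, call it $w$, is outside the cap $D_v$ of $Q_F$. Since $h_{Q_F}(v)\le h_K(v)+\delta$, the centroid estimate gives
\begin{equation}\label{eqweak}
\ell_v(w)+\delta\ge h_{Q_F}(v)-v\cdot w\ge\frac\eta4\osc_{F_1}\ell_v .
\end{equation}

Now we shrink each leaf $F_1$. By John's theorem we may choose coordinates on its affine hull in which $\conv F_1$ lies between the balls of radii $1$ and $3$. Cut it by a grid of cubes of diameter $\eta\tau/8$ and keep the points in the most populated cube. The resulting set $G$ has at least $(\eta\tau/C)^3|F_1|$ points and satisfies $\osc_G\ell\le\frac{\eta\tau}{16}\osc_{F_1}\ell$ for every affine function $\ell$. As $\Lambda$ is large, the sets $G$ contain at least $n/M_0$ points in total. By \eqref{eqweak},
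\begin{equation}\label{eqstrong}
\osc_G\ell_v\le\frac\tau4\big(\max\{\ell_v(a),\ell_v(a')\}+\delta\big)
\end{equation}
for $a\in G$ and $a'$ in any other such set. This gives \eqref{eqapart}.

Finally we discard those $G$ whose distance to all the others exceeds $\epsilon$. There are at most $(3/\epsilon)^3$ of them, containing at most $(3/\epsilon)^3k=n/(2M_0)$ points. The remaining sets are our clusters. Each has a point within $\epsilon$ of another of the sets, and \eqref{eqstrong} for this pair of points yields
\[
\osc_G\ell_v\le\frac\tau4\big(\ell_v(a)+\osc_G\ell_v+2\epsilon\big)\qquad\text{for every }a\in G .
\]
This implies \eqref{eqsmall}.
\end{proof}

\begin{proposition}\label{propcolor}
There are a coloring $\xi$ of $\ext K$ with at most $\tau^{-3}2^{2\Lambda^{2/3}}$ colors and a map $b:\ext K\to K$ with at most $\tau^{-6}\epsilon^{-3}2^{4\Lambda^{2/3}}$ values such that, for all unit vectors $v$ and all $a,a'\in\ext K$,
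\begin{align}
|\ell_v(b(a))-\ell_v(a)|&\le\tau\ell_v(a)+3\epsilon,\label{P1}\\
\ell_v(b(a))-\ell_v(b(a'))&\le(1+\tau)\ell_v(a)+3\delta\qquad\text{if }\xi(a)=\xi(a').\label{P2}
\end{align}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lemclusters} to a maximal $\delta$-separated subset $E$ of $\ext K$. Give the points in the clusters the first color, remove them, and repeat with a new color. Since $|E|\le2^{4\Lambda}$, at most $8M_0\Lambda\le\tau^{-3}2^{2\Lambda^{2/3}}$ rounds exhaust $E$. Fix a point in each cluster. For $a\in\ext K$ choose $\bar a\in E$ within $\delta$ of $a$. Let $\xi(a)$ be the color of $\bar a$ and let $b(a)$ be the fixed point of its cluster.

Then \eqref{P1} follows from \eqref{eqsmall}. Inequality \eqref{P2} is trivial if $b(a)=b(a')$. Otherwise $b(a)$ and $b(a')$ lie in different clusters of the same round, and \eqref{eqapart} gives
\[
\ell_v(b(a))\le(1+\tau)\ell_v(\bar a)+\tau\ell_v(b(a'))+\tau\delta .
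\]
As $\ell_v(b(a'))\ge0$, this implies \eqref{P2}.
\end{proof}

We can now prove the positive part of Theorem A.

\begin{theorem}\label{thm1}
Let $m\le3$ and $\theta=2^{-1/(6q)}$. For every compact convex set $K\subset\bR^m$ there is a potential $\Phi:X\to\bR^m$ with $\R(\Phi)=K$ and $\var_n\Phi=O(\theta^n)$.
\end{theorem}
\begin{proof}
We may assume that $K$ is normalized. Take the scales $n_j=2^{(j+j_0)^2}$ with $j_0$ large, and put $\tau_j=\epsilon_{j-1}$. For $j\ge1$ let $\xi_j$ and $b_j$ be given by Proposition \ref{propcolor}, applied to $K\subset\bR^m\subset\bR^3$ with $(\tau,\epsilon,\delta)=(\tau_j,\epsilon_j,\epsilon_{j+1})$. Here $\Lambda^{2/3}=n_{j+1}^{2/3}\le n_{j-1}$. So $\xi_j$ has at most $2^{5n_{j-1}}$ values and $b_j$ has at most $2^{4n_j}$ values.

Let the label $s_j$ encode the pair $(\xi_j,b_{j-1})$, where $b_0=0$. We can take $\beta_j=9n_{j-1}$ and $\kappa_j=2^{-j}$. Then $W_j=72q\,2^jn_{j-1}\le n_j$, so $n<n_{j(n)}$ and $\omega_n\le2^{-cn}+2^{-n/2}\le2\theta^n$. It remains to find maps $R_j$ as in Proposition \ref{propcrit}. Put $\alpha_0=0$, $\alpha_j=1-4\tau_j$ for $j\ge1$, and
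\[
R_j=\alpha_jb_j-\alpha_{j-1}b_{j-1}.
\]
Condition (2) is clear. Since $\ell_v\le2$ on $K$, \eqref{P1} gives $|b_j(a)-a|\le5\tau_j$. Hence $|\alpha_jb_j(a)-a|\le9\tau_j$, which implies (1).

To check (3), fix $\ell=\ell_v$ and put
\[
I_k(a)=\alpha_k\ell(b_k(a))-\alpha_{k-1}\ell(b_{k-1}(a)).
\]
Since $\ell$ is affine and $\alpha_k\to1$, we have $\ell\big(\sum_kR_k(a_k)\big)=\sum_kI_k(a_k)$. For $k\ge2$,
\begin{equation}\label{eqalpha}
\alpha_k(1-\tau_k)\ge1-5\tau_k\ge1-3\tau_{k-1}\ge\alpha_{k-1}(1+\tau_{k-1}).
\end{equation}
Together with \eqref{P1} this gives $I_k\ge-3\epsilon_k-3\epsilon_{k-1}$ for $k\ge2$. Therefore
\begin{equation}\label{eqtail}
\sum_{k>j}I_k(a_k)\ge-9\epsilon_j\qquad(j\ge1).
\end{equation}
Since $I_1\ge0$, condition (3) holds for $j=1$.

Now let $j\ge2$ and suppose that all $a_k$ have the same labels $s_1,\dots,s_{j-1}$. They then have the same values of $b_1,\dots,b_{j-2}$ and of $\xi_{j-1}$. The sum of the first $j$ terms telescopes:
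\[
\sum_{k\le j}I_k(a_k)=\alpha_j\ell(b_j(a_j))-\alpha_{j-1}\big[\ell(b_{j-1}(a_j))-\ell(b_{j-1}(a_{j-1}))\big].
\]
By \eqref{P1}, $\ell(b_j(a_j))\ge(1-\tau_j)\ell(a_j)-3\epsilon_j$. By \eqref{P2}, the bracket is at most $(1+\tau_{j-1})\ell(a_j)+3\epsilon_j$. So by \eqref{eqalpha} the sum is at least $-6\epsilon_j$. Adding \eqref{eqtail}, we get $\ell_v\big(\sum_kR_k(a_k)\big)\ge-15\epsilon_j$ for every $v$. This proves (3), and Proposition \ref{propcrit} completes the proof.
\end{proof}

\begin{remarks}
(i) The rate $\theta$ cannot be arbitrarily small, already for $m=2$. Keep each point $(1/k,1/k^2)$, $k\in\bN$, independently with probability $1/2$, and let $K$ be the convex hull of the origin and the points kept. Two outcomes which differ at $k$ are at Hausdorff distance at least $k^{-4}/C$. So a family of outcomes of diameter $r$ has outer probability at most $2^{1-r^{-1/4}/C}$. For fixed $C_1$, the potentials with $\|\Phi\|_\infty\le C_1$ and $\var_n\Phi\le C_1\theta^n$ fall into $2^{O(nd^n)}$ families of uniform diameter $O(\theta^n)$, and $\Phi\mapsto\R(\Phi)$ is $1$-Lipschitz. If $\theta<d^{-4}$, it follows that almost surely $K$ is not the rotation set of a potential with $\var_n\Phi=O(\theta^n)$.

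(ii) The Euclidean ball is the rotation set of a H\"older potential in every dimension. Let $b(a)$ be a nearest point to $a$ in a maximal $\epsilon$-separated subset of the unit sphere. Color this subset with $(C/\tau)^m$ colors so that distinct points of one color are at least $10\epsilon/\tau$ apart, and let $\xi(a)$ be the color of $b(a)$. Then \eqref{P1} is clear. On the sphere $\ell_v(w)=|w-v|^2/2$. If $|a-v|\ge3\epsilon/\tau$, then $\ell_v(b(a))\le(1+\tau)\ell_v(a)$. Otherwise $b(a)$ is the point of its color closest to $v$. So \eqref{P2} holds, and the proof of Theorem \ref{thm1} applies with $\beta_j=O(n_{j-1})$.
\end{remarks}

\section{The optimal modulus of continuity}
Throughout this section $\rho:\bN\to(0,1]$ is non-increasing and $\rho(n)\ge n^{-1/2}$. In Theorem B the implication (i)$\Rightarrow$(ii) is trivial, and we prove the two others.

\subsection{Realization in every dimension}
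Here we let the label $s_j$ describe $a$ to accuracy $\epsilon_j$, and we space the scales as widely as Proposition \ref{propcrit} permits.

\begin{theorem}\label{thm2}
Suppose $\sum_i\rho(T_i)<\infty$. For every $m$ and every compact convex set $K\subset\bR^m$ there is a potential $\Phi:X\to\bR^m$ with $\R(\Phi)=K$ and $\var_n\Phi=O(2^{-n\rho(n)})$.
\end{theorem}
\begin{proof}
Assume that $K$ is normalized. For a large integer $l$ put $n_0=64T_l$, $n_1=2n_0$, $n_2=4n_0$ and $n_{j+3}=2^{n_j/8}$. This is a sequence of scales with $n_{3i}\ge64T_{l+i}$. Hence $\sum_j\rho(n_j/2)\le3\sum_{i\ge l}\rho(T_i)$. Let $\kappa_j$ be the least power of two with $\kappa_j\ge32mq\,\rho(n_j/2)$. If $l$ is large, then $\sum_j\kappa_j\le1$.

For $a\in\ext K$ let $b_j(a)$ be a nearest point to $a$ in a maximal $\epsilon_j$-separated subset of $\ext K$. Let $s_j$ encode $b_j$ in $\beta_j=2mn_j$ digits. Put $R_1=b_1$ and $R_j=b_j-b_{j-1}$ for $j\ge2$. Conditions (1) and (2) of Proposition \ref{propcrit} are clear. In (3) the first $j$ terms add up to $b_j(a_j)\in K$, and the others have total size at most $4\epsilon_j$. So the proposition applies.

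It remains to estimate $\omega_n$. Let $j=j(n)$, so that $n+1\le W_j$. By the choice of $\kappa_j$ we have $W_j\rho(n_j/2)\le n_j/2$. It follows that $(n+1)\rho(n+1)\le n_j/2$: this is trivial if $n+1\le n_j/2$, and otherwise $\rho(n+1)\le\rho(n_j/2)$. Thus $\epsilon_j^{1/2}\le2^{-(n+1)\rho(n+1)}$. Since $\rho(n)\to0$, the term $2^{-cn}$ is of smaller order.
\end{proof}

\subsection{The moment curve}
The following theorem completes the proof of Theorem B, since for $m>4$ we may pass to the first four coordinates. Taking $\rho(n)=\max\{n^{-1/2},\rho_0\}$ with a small constant $\rho_0>0$, it also shows that $K_4$ is not the rotation set of a H\"older potential, which completes the proof of Theorem A.

\begin{theorem}\label{thm3}
If $\Phi:X\to\bR^4$ satisfies $\R(\Phi)=K_4$ and $\var_n\Phi=O(2^{-n\rho(n)})$, then $\sum_i\rho(T_i)<\infty$.
\end{theorem}

We fix such a potential. From here on, constants may depend on $X$ and $\Phi$. Put $\zeta_n=2^{-n\rho(n)/20}$. Then
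\[
2^{-n/20}\le\zeta_n\le2^{-\sqrt n/20}\qquad\text{and}\qquad\zeta_{2n}\ge\zeta_n^2 .
\]
Using $\var_k\Phi\le\var_n\Phi$ for $n\le k\le n^4$, and $\var_k\Phi\le C2^{-\sqrt k}$ for larger $k$, we get
\begin{equation}\label{eqvartail}
\sum_{k\ge n}\var_k\Phi\le C\zeta_n^{10}.
\end{equation}

Let $\gamma(t)=(t,t^2,t^3,t^4)$. We use the classical neighborliness of this curve \cite{Ga}. For $s,t\in[0,1]$ let $\ell_{s,t}$ be the affine function on $\bR^4$ with
\[
\ell_{s,t}(\gamma(r))=(r-s)^2(r-t)^2\qquad\text{for all }r .
\]
It is non-negative on $K_4$ and vanishes at $\gamma(s)$ and $\gamma(t)$. Lemma \ref{lemmane} gives functions $u_{s,t}=u_{t,s}$ with
\begin{equation}\label{equ}
\ell_{s,t}\circ\Phi\ge u_{s,t}\circ f-u_{s,t},\qquad|u_{s,t}|\le C,\qquad\var_nu_{s,t}\le C\zeta_n^{10}.
\end{equation}
For each $t$ choose $\mu_t\in\cM$ with $\rv(\mu_t)=\gamma(t)$ and a minimal set $Y_t$ in its support. Both sides of the first inequality in \eqref{equ} have $\mu_t$-integral zero. So it is an equality on $Y_t$, for every $s$.

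Let $Z$ be the set of all $z=(t,x,y)$ with $t\in[0,1]$ and $x,y\in Y_t$. For $z\in Z$ put
\[
F_z(s)=u_{s,t}(y)-u_{s,t}(x),\qquad s\in[0,1].
\]
If $y=f^kx$, then $F_z(s)=S_k(\ell_{s,t}\circ\Phi)(x)$ is a polynomial in $s$ of degree at most two. By minimality and continuity the same is true for all $z\in Z$. Let $G(z)$ be the coefficient of $s^2$ in $F_z$. Then $|G|\le C$ by \eqref{equ}. The coefficient of $s^2$ in $\ell_{s,t}\circ\Phi$ is $\phi_2-2t\phi_1+t^2$, so
\begin{equation}\label{eqG}
G(t,x,y)-G(t,f^kx,y)=S_k\phi_2(x)-2tS_k\phi_1(x)+kt^2 .
\end{equation}

An {\it $n$-triple at $(x,y)$} is a triple $\mathbf z$ of elements $z_i=(t_i,x_i,y_i)$ of $Z$ such that each $x_i$ is $n$-close to $x$, each $y_i$ is $n$-close to $y$, and the $t_i$ are at mutual distances at least $\zeta_n^2$. We associate with it the second divided difference
\[
\Delta(\mathbf z)=\sum_{i=1}^3c_iG(z_i),\qquad c_i=\prod_{j\ne i}(t_i-t_j)^{-1}.
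\]
Note that $|c_i|\le\zeta_n^{-4}$. Moreover, if $p$ is a polynomial of degree at most two, then $\sum_ic_ip(t_i)$ is its quadratic coefficient. The symmetry $u_{s,t}=u_{t,s}$ makes $\Delta$ nearly independent of the triple.

\begin{lemma}\label{lemrigid}
If $\mathbf z$ and $\mathbf z'$ are $n$-triples at $(x,y)$, then $|\Delta(\mathbf z)-\Delta(\mathbf z')|\le C\zeta_n^2$.
\end{lemma}
\begin{proof}
We have $G(z_i)=\sum_jc_j'F_{z_i}(t_j')$ and $G(z_j')=\sum_ic_iF_{z_j'}(t_i)$. Hence
\[
\Delta(\mathbf z)-\Delta(\mathbf z')=\sum_{i,j}c_ic_j'\big(F_{z_i}(t_j')-F_{z_j'}(t_i)\big).
\]
The two terms in the bracket are increments of the same function $u_{t_i,t_j'}$ between $n$-close points. By \eqref{equ} they differ by at most $C\zeta_n^{10}$.
\end{proof}

For words $U,V$ of length $n$ let $T(U,V)$ be the set of all $t$ such that both words occur in $Y_t$. We call the pair $(U,V)$ {\it thin} if $T(U,V)$ contains no three points at mutual distances at least $\zeta_n$. In that case $T(U,V)$ is covered by two intervals of length $2\zeta_n$, so a thin pair nearly determines $t$. Given a power of two $n$, we call $(x,y)$ {\it $n$-marked} if for some power of two $l\in[n,2^{n+1}]$ the initial words of length $l$ of $x$ and $y$ form a thin pair.

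\begin{lemma}\label{lemmarked}
Let $n$ be a sufficiently large power of two and let $k=2^n$. For every $(t,x,y)\in Z$, at least one of $(x,y)$ and $(f^kx,y)$ is $n$-marked.
\end{lemma}
\begin{proof}
Suppose neither is. Then for each power of two $l\in[n,2k]$ there is an $l$-triple $\mathbf z^l$ at $(x,y)$ whose parameters are even $\zeta_l$-separated. Since $\zeta_{2l}\ge\zeta_l^2$, the triple $\mathbf z^{2l}$ is also an $l$-triple. We have $|\Delta(\mathbf z^n)|\le C\zeta_n^{-4}\le C2^{n/5}$, and $\sum_l\zeta_l^2$ converges. Repeated use of Lemma \ref{lemrigid} shows that every $k$-triple at $(x,y)$ satisfies $|\Delta|\le C2^{n/5}$. The same holds for every $k$-triple at $(f^kx,y)$.

Write $\mathbf z^{2k}=(t_i,x_i,y_i)_i$. This is a $k$-triple at $(x,y)$, and $\mathbf z^*=(t_i,f^kx_i,y_i)_i$ is a $k$-triple at $(f^kx,y)$. As $x_i$ is $2k$-close to $x$, \eqref{eqvartail} gives $|S_k\Phi(x_i)-S_k\Phi(x)|\le C\zeta_k^{10}$. So by \eqref{eqG},
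\[
\Delta(\mathbf z^{2k})-\Delta(\mathbf z^*)=\sum_ic_i\big(S_k\phi_2(x)-2t_iS_k\phi_1(x)+kt_i^2\big)+O(\zeta_k^6)=k+O(1).
\]
Thus $2^n=k\le C2^{n/5}$, which is false for large $n$.
\end{proof}

Next we show that thin pairs cost entropy. For an interval $J\subset[0,1]$ let $\cP_n(J)$ be the set of pairs of words of length $n$ for which $T(U,V)$ meets $J$, and put
\[
H(n,J)=\frac1n\log|\cP_n(J)|\in[0,2\log d].
\]

\begin{lemma}\label{lemdrop}
Let $n$ be a sufficiently large power of two, $k=2^n$ and $N=k^3$. Every closed dyadic interval $J\subset[0,1]$ of length at least $2^{-n^{1/3}}$ contains a closed dyadic interval $J'$ of length $2^{-N^{1/3}}$ such that
\[
H(N,J')\le H(n,J)-\frac{\rho(2k)}{80}+\frac Cn .
\]
\end{lemma}
\begin{proof}
Write $H=H(n,J)$, and let $l$ range over the powers of two in $[n,2k]$. Cutting words into pieces of length $n$ shows that $|\cP_l(J)|\le2^{Hl}$.

Divide $J$ into $2^k|J|$ dyadic intervals $J'$ of length $2^{-k}\le\zeta_l$. A thin pair of length $l$ belongs to $\cP_l(J')$ for at most $8\zeta_l2^k$ of them. By Markov's inequality, the proportion of $J'$ for which $\cP_l(J')$ contains more than $2^{Hl}\zeta_l^{1/2}$ thin pairs is at most $8\zeta_l^{1/2}/|J|$. The sum of these proportions over $l$ is at most $C2^{n^{1/3}-\sqrt n/40}<1$. So we can fix $J'$ such that, for every $l$, the number of thin pairs in $\cP_l(J')$ is at most
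\begin{equation}\label{eqthin}
2^{Hl}\zeta_l^{1/2}\le2^{Hl-l\rho(2k)/40}.
\end{equation}

Let $t\in J'$ and $x,y\in Y_t$. Apply Lemma \ref{lemmarked} to $(t,f^px,f^py)$ for each multiple $p$ of $n$ in $[0,N)$. We find $\tilde x\in\{x,f^kx\}$ such that $(f^p\tilde x,f^py)$ is $n$-marked for at least half of these $p$. Now cut $(\tilde x,y)$ into pieces from left to right. At an $n$-marked position cut off a thin pair of some length $l$, and at any other position cut off a pair of length $n$. Stop when the total length reaches $N$; it is then less than $N+2k$. Every $n$-marked multiple of $n$ in $[0,N)$ lies in a thin piece, so the thin pieces have total length at least $N/2$.

The cutting pattern is described by saying, for each segment of length $n$, whether it is an ordinary piece, begins a thin piece, or continues one. So there are at most $2^{4N/n}$ patterns. An ordinary piece can be filled in at most $2^{Hn}$ ways, and a thin piece in at most the number of ways in \eqref{eqthin}. Finally, the initial words of length $N$ of $x$ and $y$ are determined by the pieces, the choice of $\tilde x$, and the first $k$ symbols of $x$. Hence
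\[
|\cP_N(J')|\le2d^k\cdot2^{4N/n}\cdot2^{H(N+2k)-\rho(2k)N/80}.
\]
Since $k/N\le1/n$ and $H\le2\log d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $N_1$ be a large power of two and put $N_{i+1}=2^{3N_i}$. Starting with $J_1=[0,1]$, Lemma \ref{lemdrop} gives nested intervals $J_i$ with
\[
H(N_{i+1},J_{i+1})\le H(N_i,J_i)-\frac{\rho(N_{i+1})}{80}+\frac C{N_i},
\]
where we used $2^{N_i+1}\le N_{i+1}$. The left-hand sides are non-negative and $\sum_i1/N_i$ converges. Therefore $\sum_i\rho(N_i)<\infty$.

If $N_i\le T_r$, then $N_{i+1}\le2^{3T_r}\le T_{r+2}$. So $N_i\le T_{r_0+2i}$ for some $r_0$ and all $i$. Since $\rho$ is non-increasing, $\sum_i\rho(T_{r_0+2i})$ converges, and hence so does $\sum_i\rho(T_i)$.
\end{proof}

\end{document}
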